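\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\title{On Cohn's singular eigenvalue conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cohn conjectured that a square matrix over a skew field has a singular eigenvalue in some extension. We prove this for $n\times n$ matrices over any central division algebra of degree $p^r$ with $p\nmid n$, and for matrices of every size over the skew fields of Weyl algebras and enveloping algebras in characteristic zero.
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The fundamental theorem of algebra has two well known analogues for Hamilton's quaternions. Eilenberg and Niven \cite{EN44} showed that a polynomial with a single monomial of highest degree has a root. Wood \cite{W85} showed that for every square matrix $A$ there is a quaternion $\lambda$ for which $A-\lambda I$ is singular. Both proofs are topological.

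The same questions make sense over any skew field, provided that solutions may be taken in an extension. They belong to Cohn's program on algebraic closure for skew fields \cite[Chapter 8]{C77}, \cite[Chapter 8]{C95}. For polynomial equations, Makar-Limanov \cite{M85} constructed a noncommutative skew field of characteristic zero in which all of them can be solved. The singularity of $A-\lambda I$, however, is in general a rational condition on $\lambda$ rather than a polynomial one.

We prove the theorems of Wood and of Eilenberg--Niven for central division algebras of degree $p^r$ over an arbitrary field, in sizes and degrees prime to $p$, after a finite extension of the center of degree prime to $p$. For $n\geq d$ this determines exactly the pairs $(n,d)$ for which an extension of the center always suffices. Reduction modulo large primes then gives Cohn's conjecture in all sizes for the skew fields of Weyl algebras and of enveloping algebras. We do not prove the conjecture for arbitrary skew fields.

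The topological degree is replaced by an intersection number modulo $p$. This device goes back to Behrend \cite{B39} and Lang \cite{L53} for real closed fields, and to Pfister \cite[Chapter 4]{P95} for other primes. What makes it work here is that the dimension of the algebra is a power of $p$. An equation with values in the algebra then counts, modulo $p$, as a single commutative equation.

\paragraph*{Conventions}
Throughout, $p$ is a prime and $K$ is a field of any characteristic, possibly $p$. A central division algebra over $K$ is finite-dimensional, and its degree is the square root of its dimension. For a field extension $L/K$ we write $D_L=D\otimes_KL$.

Matrices act on the left of column vectors. A matrix $M$ over a skew field, square or not, is called \emph{singular} if $Mv=0$ for some column $v\neq0$. For a finite-dimensional $K$-vector space $V$, we denote by $\mathbb{P}(V)$ the projective space of $K$-lines in $V$.

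\tableofcontents

\section{Points of degree prime to $p$}

We collect three standard facts, with proofs. The first is a form of the theorem of Behrend, Lang and Pfister; see also \cite[Chapter 13]{F98}.

Let $X$ be a projective $K$-scheme. For an integral closed subscheme $Y$ of dimension $m$ and line bundles $\mathcal{L}_1,\ldots,\mathcal{L}_m$ on $X$, let $(\mathcal{L}_1\cdots\mathcal{L}_m\cdot Y)$ be the intersection number, extended additively to cycles. It is multilinear in the $\mathcal{L}_i$, and for a closed point $Y$ it is the degree of the residue field over $K$. If $s$ is a nonzero rational section of $\mathcal{L}_1|_Y$, then
\begin{equation}\label{divisor}
(\mathcal{L}_1\cdots\mathcal{L}_m\cdot Y)=(\mathcal{L}_2\cdots\mathcal{L}_m\cdot\mathrm{div}(s)),
\end{equation}
see \cite[Section 2.5]{F98}.

\begin{proposition}\label{point}
Let $X$ be an integral projective $K$-scheme of dimension $m$, and suppose that $(\mathcal{L}_1\cdots\mathcal{L}_m\cdot X)$ is prime to $p$. Let $s_i$ be a global section of $\mathcal{L}_i$, possibly zero, for $1\leq i\leq m$. Then $s_1,\ldots,s_m$ vanish at a common closed point whose degree over $K$ is prime to $p$.
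\end{proposition}

\begin{proof}
We construct integral closed subschemes $Y_i$ of dimension $m-i$ on which $s_1,\ldots,s_i$ vanish and for which $(\mathcal{L}_{i+1}\cdots\mathcal{L}_m\cdot Y_i)$ is prime to $p$. Start with $Y_0=X$, and suppose that $Y_{i-1}$ has been found.

If $s_i|_{Y_{i-1}}\neq0$, let $s$ be this restriction. Otherwise let $s$ be any nonzero rational section of $\mathcal{L}_i|_{Y_{i-1}}$. By \eqref{divisor}, some component $Y_i$ of $\mathrm{div}(s)$ has intersection number prime to $p$. In both cases $s_i$ vanishes on $Y_i$. The required point is $Y_m$.
\end{proof}

No hypothesis is made on the dimension of the common zero locus. This will matter, since our equations can acquire large families of solutions over an algebraic closure of $K$.

\begin{proposition}\label{division}
Let $D$ be a central division algebra over $K$ whose degree $d$ is a power of $p$.
\begin{enumerate}
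\item If $L/K$ is finite of degree prime to $p$, then $D_L$ is a division algebra.
\item There is an algebraic extension $K'/K$ such that $D_{K'}$ is a division algebra and $K'$ has no proper finite extension of degree prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D_L=\mathrm{M}_a(\Delta)$ with $\Delta$ a division algebra, so that $a$ divides $d$. The simple $D_L$-module has dimension $[L:K]d^2/a$ over $K$. It is a vector space over $D$, so this number is divisible by $d^2$. Thus $a$ also divides $[L:K]$, and $a=1$.

For the second statement, consider the subfields $K'\supset K$ of an algebraic closure for which $D_{K'}$ has no zero divisors. They are closed under unions of chains. A maximal one has the required property by the first statement.
\end{proof}

\begin{lemma}\label{lucas}
If $N$ is a power of $p$, then $\binom{aN}{bN}\equiv\binom{a}{b}\pmod p$.
\end{lemma}

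\begin{proof}
Compare coefficients in the identity $(1+t)^{aN}=(1+t^N)^a$ of $\mathbb{F}_p[t]$.
\end{proof}

\section{Cohn's singular eigenvalues}

Let $D$ be a skew field and $A\in\mathrm{M}_n(D)$. The equation $Av=v\lambda$ defines the right eigenvalues of $A$. They are invariant under similarity and always exist in an extension of $D$, see \cite[Chapter 8]{C95}. We are concerned with the other equation, $Av=\lambda v$, whose solutions $\lambda$ are not invariant under similarity.

\begin{definition}
An element $\lambda$ of a skew field $E\supset D$ is a singular eigenvalue of $A$ if $A-\lambda I$ is singular over $E$.
\end{definition}

In the literature on quaternions these are called left eigenvalues. The following existence statement is part of the conjecture of Cohn in \cite[Section 8.5]{C95}.

\begin{conjecture}\label{cohn}
Every square matrix over a skew field $D$ has a singular eigenvalue in some skew field containing $D$.
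\end{conjecture}

Cohn proved this for $n=2$, and Wood \cite{W85} proved it for Hamilton's quaternions. Zhang \cite{Z97} asked for an elementary proof of Wood's theorem. Algebraic proofs were given by Huang and So \cite{HS01} for $n=2$ and by So \cite{S05} for $n=3$.

\begin{theorem}\label{finite}
Let $D$ be a central division algebra over $K$ whose degree is a power of $p$, and let $n$ be prime to $p$. For every $A\in\mathrm{M}_n(D)$ there is a finite extension $L/K$ of degree prime to $p$ such that $A$ has a singular eigenvalue in the division algebra $D_L$.
\end{theorem}

In particular Conjecture \ref{cohn} holds in odd size over every quaternion division algebra. A real closed field has no proper extension of odd degree, so we also obtain an algebraic proof of Wood's theorem for all odd $n$. Appendix \ref{sharp} shows that neither hypothesis of Theorem \ref{finite} can be dropped.

\begin{theorem}\label{enveloping}
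Let $k$ be a field of characteristic zero. Let $D$ be the skew field of fractions of a Weyl algebra over $k$, or of the enveloping algebra of a finite-dimensional Lie algebra over $k$. Then Conjecture \ref{cohn} holds for $D$ in every size. More precisely, $D$ embeds in a skew field $E$ such that every square matrix over $E$ has a singular eigenvalue in $E$.
\end{theorem}

\section{A B\'ezout theorem for division algebras}

In this section $D$ is a central division algebra over $K$, and $N=\dim_KD$ is a power of $p$. We treat several unknowns and rectangular matrices, since the proof is the same.

By a polynomial matrix of degree at most $e$ in $x=(x_1,\ldots,x_s)\in D^s$ we mean a matrix $M(x)$ with entries in $D$ whose $K$-coordinates are polynomials of degree at most $e$ in the $K$-coordinates of $x$. For instance the entries may be sums of monomials
$$a_0x_{i_1}a_1\cdots x_{i_l}a_l,\qquad a_j\in D,\quad l\leq e.$$
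Such a matrix can be evaluated on $D_L^s$ for every field extension $L/K$. We denote by $M^\infty$ its homogeneous part of degree $e$.

\begin{theorem}\label{bezout}
For $1\leq j\leq r$, let $M_j$ be a polynomial matrix in $x\in D^s$ of degree at most $e_j$, with $m_j$ rows and $n_j$ columns, where $m_j\geq n_j\geq1$. Put $s_j=m_j-n_j+1$. Suppose that $s=s_1+\cdots+s_r$ and that the integer
\begin{equation}\label{number}
\prod_{j=1}^r\binom{m_j}{s_j}e_j^{s_j}
\end{equation}
is prime to $p$. Then there exist a finite extension $L/K$ of degree prime to $p$ and a point $x\in D_L^s$ for which one of the following holds:
\begin{enumerate}
\item all the matrices $M_j(x)$ are singular;
\item $x\neq0$ and all the matrices $M_j^\infty(x)$ are singular.
\end{enumerate}
\end{theorem}

The integer \eqref{number} is the number of solutions of a general problem of the same shape over an algebraically closed commutative field. It does not depend on $D$.

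\begin{proof}
Consider the $K$-variety
$$X=\mathbb{P}(K\oplus D^s)\times\prod_{j=1}^r\mathbb{P}(D^{n_j}),$$
with homogeneous coordinates $(t,x)$ on the first factor and $v_j$ on the others. Its dimension is
$$sN+\sum_{j=1}^r(n_jN-1)=\sum_{j=1}^r\big(m_jN+(N-1)\big).$$
Let $h,h_1,\ldots,h_r$ be the hyperplane classes of the factors.

Let $\widetilde M_j(t,x)=t^{e_j}M_j(x/t)$ be the homogenization of $M_j$. The column $\widetilde M_j(t,x)v_j$ lies in $D^{m_j}$. Its $K$-coordinates are therefore $m_jN$ sections of the line bundle of class $e_jh+h_j$. To these we add, for each $j$, $N-1$ copies of the zero section of the line bundle of class $h_j$. This gives $\dim X$ sections in all, and the product of their classes is
$$\prod_{j=1}^r(e_jh+h_j)^{m_jN}h_j^{N-1}.$$

The intersection number is the coefficient of $h^{sN}\prod_jh_j^{n_jN-1}$ in this product. The class $h_j$ occurs only in the $j$th factor. We must therefore take the term in $h^{s_jN}h_j^{(n_j-1)N}$ from $(e_jh+h_j)^{m_jN}$, and the intersection number equals
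$$\prod_{j=1}^r\binom{m_jN}{s_jN}e_j^{s_jN}.$$
By Lemma \ref{lucas} and Fermat's little theorem it is congruent to \eqref{number} modulo $p$.

Proposition \ref{point} now gives a common zero over a finite extension $L/K$ of degree prime to $p$. It is represented by a nonzero vector $(t,x)\in L\oplus D_L^s$ and nonzero columns $v_j\in D_L^{n_j}$ with
$$\widetilde M_j(t,x)v_j=0,\qquad 1\leq j\leq r.$$
By Proposition \ref{division}, $D_L$ is a division algebra. If $t\neq0$ we rescale to $t=1$ and obtain the first alternative. If $t=0$, then $x\neq0$ and $\widetilde M_j(0,x)=M_j^\infty(x)$, which is the second.
\end{proof}

\section{Reduction modulo large primes}

To remove the restriction on the size, we approximate a skew field by division algebras of $p$-power degree for varying $p$. Reduction modulo $p$ is a classical tool for enveloping algebras and their skew fields; see for example \cite{P10}. The central elements used below are those of Jacobson \cite{J52}.

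\begin{proposition}\label{ultraproduct}
Let $D$ be as in Theorem \ref{enveloping}. There exist a set $I$, an ultrafilter $\mathcal{U}$ on $I$, primes $p_i$ and central division algebras $D_i$ of degree a power of $p_i$, for $i\in I$, with the following properties.
\begin{enumerate}
\item For every integer $n\geq1$, the set of $i$ with $p_i\nmid n$ belongs to $\mathcal{U}$.
\item $D$ embeds in the ultraproduct $\prod_{\mathcal{U}}D_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the Weyl algebra or the enveloping algebra in question. In both cases $U$ has generators $y_1,\ldots,y_m$ satisfying
\begin{equation}\label{relations}
[y_a,y_b]=c_{ab}+\sum_{l=1}^mc_{ab}^ly_l,\qquad c_{ab},c_{ab}^l\in k,
\end{equation}
and the ordered monomials $y_1^{b_1}\cdots y_m^{b_m}$ form a basis of $U$.

Let $I$ be the set of pairs $i=(R,\mathfrak{m})$, where $R$ is a finitely generated subring of $k$ containing the constants in \eqref{relations} and $\mathfrak{m}$ is a maximal ideal of $R$. The field $\kappa_i=R/\mathfrak{m}$ is finite; let $p_i$ be its characteristic. The $R$-span $U_R$ of the ordered monomials is a subring of $U$. Put $U_i=U_R/\mathfrak{m}U_R$. The graded algebra associated with the degree filtration of $U_i$ is a polynomial ring over $\kappa_i$, so $U_i$ is a domain.

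\begin{lemma}\label{degree}
The ring $U_i$ embeds in a division algebra $D_i$ whose degree over its center is a power of $p_i$.
\end{lemma}

\begin{proof}
Write $p=p_i$. The operator $\mathrm{ad}(y_a)$ preserves the finite-dimensional space spanned by $1,y_1,\ldots,y_m$. On this space the operators
$$\mathrm{ad}(y_a)^{p^l}=\mathrm{ad}(y_a^{p^l}),\qquad l\geq0,$$
are thus linearly dependent over $\kappa_i$. Hence some monic polynomial $z_a$ in $y_a$, of degree $q_a$ a power of $p$, commutes with all the generators.

Passing to the graded algebra, we see that $Z=\kappa_i[z_1,\ldots,z_m]$ is a polynomial ring and that $U_i$ is a free $Z$-module on the ordered monomials with $b_a<q_a$. Let $F$ be the field of fractions of $Z$. Then $D_i=U_i\otimes_ZF$ is a domain of dimension $q_1\cdots q_m$ over the central subfield $F$. It is therefore a division algebra, and its dimension over its center divides $q_1\cdots q_m$.
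\end{proof}

For a finite subset $S\subset k$, let $I_S$ be the set of pairs $(R,\mathfrak{m})$ with $S\subset R$. These sets are nonempty and closed under finite intersections. We choose an ultrafilter $\mathcal{U}$ containing all of them. The first property follows by taking $S=\{1/n\}$.

An element $u\in U$ has a reduction in $U_i$ as soon as $R$ contains its coefficients, which holds on a set belonging to $\mathcal{U}$. This defines a ring homomorphism
$$U\to\prod\nolimits_{\mathcal{U}}D_i.$$
If $c$ is a nonzero coefficient of $u$, the reduction of $u$ is nonzero whenever it is defined and $c^{-1}\in R$. So the homomorphism is injective. Its target is a skew field and $U$ is an Ore domain, so it extends to $D$.
\end{proof}

\section{Proof of Theorems \ref{finite} and \ref{enveloping}}

For Theorem \ref{finite}, apply Theorem \ref{bezout} with $r=s=1$ to the matrix
$$M(x)=A-xI.$$
It is square of size $n$ and has degree one, so the integer \eqref{number} is $n$. Its leading part is $M^\infty(x)=-xI$. If $L/K$ has degree prime to $p$ and $x\in D_L$ is nonzero, then $x$ is invertible by Proposition \ref{division}, and $M^\infty(x)$ is not singular. This excludes the second alternative. The first gives a singular eigenvalue in $D_L$.

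For Theorem \ref{enveloping}, take the algebras $D_i$ of Proposition \ref{ultraproduct}, and let $K_i$ be the center of $D_i$. Choose an extension $K_i'/K_i$ as in the second part of Proposition \ref{division}, for the prime $p_i$. Set
\begin{equation}\label{extension}
E_i=D_i\otimes_{K_i}K_i',\qquad E=\prod\nolimits_{\mathcal{U}}E_i.
\end{equation}
Then $E$ is a skew field containing $D$.

Let $A\in\mathrm{M}_n(E)$ be represented by matrices $A_i\in\mathrm{M}_n(E_i)$. Whenever $p_i\nmid n$, Theorem \ref{finite} applies to $A_i$, and the extension of $K_i'$ which it provides is trivial. For these $i$ we obtain $\lambda_i\in E_i$ and a column $v_i\neq0$ with $A_iv_i=\lambda_iv_i$. These indices form a set in $\mathcal{U}$. The families $(\lambda_i)$ and $(v_i)$ therefore define $\lambda\in E$ and a column $v\neq0$ with $Av=\lambda v$. This proves Theorem \ref{enveloping}. \qed

\appendix

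\section{The case of polynomial equations}

Here we deduce the corresponding extension of the theorem of Eilenberg and Niven, for systems as well as for a single equation. Consider $s$ equations in $s$ unknowns of the form
\begin{equation}\label{system}
a_{j,0}x_ja_{j,1}x_j\cdots x_ja_{j,e_j}+g_j(x_1,\ldots,x_s)=0,\qquad1\leq j\leq s.
\end{equation}
We assume that $e_j\geq1$, that the coefficients $a_{j,l}\in D$ are nonzero, and that $g_j$ is a sum of monomials of degree less than $e_j$, with coefficients in $D$ placed anywhere between the unknowns.

\begin{proposition}
If $D$ is a central division algebra over $K$ of $p$-power degree and $p\nmid e_1\cdots e_s$, then \eqref{system} has a solution in $D_L$ for some finite extension $L/K$ of degree prime to $p$. If $D$ is as in Theorem \ref{enveloping}, then \eqref{system} has a solution in the skew field $E$ of \eqref{extension}, with no restriction on the $e_j$.
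\end{proposition}

\begin{proof}
Apply Theorem \ref{bezout} with $r=s$ and $m_j=n_j=1$; in this case it reduces to Pfister's theorem on systems of forms of degree prime to $p$. The integer \eqref{number} is $e_1\cdots e_s$. In the division algebra $D_L$, the leading monomial of the $j$th equation vanishes only at $x_j=0$. The second alternative is thus impossible, which proves the first statement.

For the second, represent the coefficients by families in the $E_i$. On a set of indices belonging to $\mathcal{U}$, all the $a_{j,l}$ have nonzero components and $p_i\nmid e_1\cdots e_s$. The first statement gives a solution in $E_i$ for each such $i$, and these define a solution in $E$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sharp}

Call a pair $(n,d)$ \emph{admissible} if it has the following property: for every central division algebra $D$ of degree $d$ over any field $K$ and every $A\in\mathrm{M}_n(D)$, there is a field extension $L/K$, not necessarily finite, such that $D_L$ is a division algebra containing a singular eigenvalue of $A$.

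\begin{proposition}
Let $d>1$. If $d$ is a prime power, then $(n,d)$ is admissible if and only if $n$ is prime to $d$. If $d$ is not a prime power, then $(n,d)$ is not admissible for any $n\geq d$.
\end{proposition}

\begin{proof}
The positive statement is Theorem \ref{finite}. For the negative ones, let $K=\mathbb{C}(a,b)$ be the field of rational functions in two variables and $\zeta$ a primitive $d$th root of unity. Let $D$ be the symbol algebra generated by $u,w$ with
$$u^d=a,\qquad w^d=b,\qquad wu=\zeta uw.$$
It is a central localization of the skew polynomial ring in $u,w$ over $\mathbb{C}$. Hence it is a domain, and so a central division algebra of degree $d$.

Let $p$ be a prime dividing $d$, and consider the companion matrix
$$C_p=\left[\begin{array}{c|c}0&I_{p-1}\\ \hline u&0\end{array}\right].$$
Suppose that $D_L$ is a division algebra and that $C_pv=\lambda v$ with $\lambda\in D_L$ and $v\neq0$. Then $v_l=\lambda^{l-1}v_1$ for $1\leq l\leq p$, so $v_1\neq0$. The last row gives $uv_1=\lambda^pv_1$, whence $u=\lambda^p$. Taking reduced norms, we find
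$$(-1)^{d-1}a=\mathrm{Nrd}(\lambda)^p.$$
Since $\mathbb{C}\subset L$, the element $a$ is a $p$th power in $L$. Then $t^d-a$ is reducible over $L$, and the subalgebra $K(u)\otimes_KL$ of $D_L$ has zero divisors. This contradiction shows that $C_p$ has no singular eigenvalue in any division algebra $D_L$.

A singular eigenvalue of a block diagonal matrix is a singular eigenvalue of one of its blocks. So $(n,d)$ is not admissible whenever $n$ is a sum of primes dividing $d$, repetitions being allowed. If $d$ is a power of $p$, this covers all multiples of $p$. If $d$ has two distinct prime factors $p$ and $q$, it covers all $n\geq(p-1)(q-1)$, and in particular all $n\geq d$.
\end{proof}

These examples concern extensions of the center only. They do not contradict Conjecture \ref{cohn}, which allows arbitrary extensions of $D$.

\end{document}
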